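# Testing $C^k$-Maps on Metrizable Spaces over Real and Ultrametric Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram, Glöckner and Neeb proved that a map on an open subset of a metrizable topological vector space, over $\mathbb R$ or an ultrametric field $\mathbb K$, is $C^k$ as soon as its compositions with smooth maps on $\mathbb K^{k+1}$ are $C^k$. We give a short proof of this theorem in its full generality, starting from the definitions. The first difference quotient map inherits the hypothesis with $k$ lowered by one, which reduces everything to a statement about continuity. That statement follows from one uniformly convergent series, for real and ultrametric fields alike.

# Introduction

In the differential calculus of Bertram, Glöckner and Neeb [1], a continuous map $f$ is $C^{k}$ (for $k\geq 1$) if its difference quotient $(f(x+ty)-f(x))/t$ extends across $t=0$ to a $C^{k-1}$-map $f^{[1]}$. The number of arguments roughly doubles at each step, so it is valuable to be able to check the $C^k$-property on small finite-dimensional domains. This is achieved by the main theorem of [1] (Theorem 12.4 there):

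**Theorem.** *Let $\mathbb K$ be $\mathbb R$ or an ultrametric field, $E$ a metrizable topological $\mathbb K$-vector space, and $F$ any topological $\mathbb K$-vector space. For $U\subseteq E$ open, $f\colon U\to F$ and $k\in\mathbb N_0$, the following are equivalent:*

(a) *$f$ is $C^k$.*

(b) *$f\circ c$ is $C^k$ for each smooth map $c\colon\mathbb K^{k+1}\to U$.*

*Consequently, $f$ is smooth if and only if $f\circ c$ is smooth for all $m\in\mathbb N$ and all smooth $c\colon \mathbb K^m\to U$.*

No local convexity, completeness or local compactness is assumed.

The theorem belongs to the circle of ideas around Boman's theorem [2] and convenient differential calculus ([3], [8]). For real locally convex spaces, see [7] and [6, §2.6]. The proof in [1] treats the $k$-th iterated difference quotient directly. It uses Schikhof's divided differences [9] and their comparison with the maps $f^{[k]}$ (Section 6), extension criteria (Lemmas 10.5–10.8), two Special Curve Lemmas with separate inductive estimates (Lemmas 11.1 and 11.2), and a factorization of iterated quotients (Lemma 12.3). Later, Glöckner proved General Curve Lemmas in this setting [5] and used them for a Hölder version of the theorem [4, Theorem D].

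Our proof needs none of these tools. It rests on two observations.

First, one can apply the theorem for $k-1$ to $f^{[1]}$. Along a smooth map $(\xi,\eta,\theta)$ of $k$ variables $s$, the difference quotient of $f$ is a difference quotient of
$$u(s,\tau)=f(\xi(s)+\tau\eta(s)),$$
which has $k+1$ variables. Passing from $f$ to $f^{[1]}$ thus costs one variable and one order of differentiability, and only the case $k=0$ remains (Section 4).

Second, for $k=0$ we need a smooth curve through suitably chosen points, and we take $\sum_n\varphi_nv_n$ with scalar functions $\varphi_n$ of disjoint supports. At each point, at most $2^j$ of the functions $\varphi_n^{[j]}$ are non-zero. Hence the difference quotients of all orders are given from the outset by finite sums in $E$, and they are continuous if the $v_n$ are chosen small enough (Section 3). The two kinds of fields are distinguished only in the construction of one cut-off function (Section 2).

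Several ingredients are borrowed. The rules in Section 1 come from [1, Sections 3 and 4]; we include their proofs. The passage to test maps with open domains is taken from the proof of [1, Theorem 12.4] (see also [4, Lemma 4.8]). The map $\xi(s)+\tau\eta(s)$ is a standard device of real convenient calculus, and it occurs in the proof of [1, Lemma 12.3]. Sums of disjointly supported curves go back to the General Curve Lemma [8, 12.2]. The closest precursor of Sections 2 and 3 is [5], where such sums are shown to converge in a space of smooth curves into the completion of $E$, using estimates for divided differences.

**Notation.** Throughout, $\mathbb K$ is either $\mathbb R$ or a field with a non-trivial ultrametric absolute value. Topological vector spaces are Hausdorff, and $\mathbb K^m$ carries the maximum norm $\|\cdot\|$. The support $\operatorname{supp} g$ is the closure of the set where $g\neq0$.

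# 1 Differentiation rules

This section contains the definitions and the two general facts we need, the Chain Rule and locality.

**Definition 1.1** For an open subset $U$ of a topological vector space $E$, consider the open subset
$$U^{[1]}:=\{(x,y,t)\in U\times E\times\mathbb K : x+ty\in U\}$$
of $E^{[1]}=E\times E\times\mathbb K$. A map $f\colon U\to F$ is $C^0$ if it is continuous. It is $C^{k+1}$ if it is continuous and there is a $C^k$-map $f^{[1]}\colon U^{[1]}\to F$ with
$$f(x+ty)-f(x)=t\,f^{[1]}(x,y,t)\quad\text{on } U^{[1]}.\tag{1}$$
It is *smooth* if it is $C^k$ for all $k$.

Since $\mathbb K$ is non-discrete, (1) has at most one continuous solution $f^{[1]}$. We put $f^{[0]}:=f$, $f^{[j+1]}:=(f^{[j]})^{[1]}$ and $U^{[0]}:=U$, $U^{[j+1]}:=(U^{[j]})^{[1]}$. Thus $f$ is $C^k$ exactly when $f^{[0]},\dots,f^{[k]}$ exist and are continuous, as in [1, Definition 4.1].

A $C^k$-map $g\colon\mathbb K^m\to\mathbb K^n$ will be called $C^k_b$ if $g^{[0]},\dots,g^{[k]}$ are bounded on bounded sets. We call $g$ *tame* if it is $C^k_b$ for all $k$.

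**Lemma 1.2 (Chain Rule)** *Constant maps, continuous linear maps and continuous bilinear maps are smooth. If $f$ and $g$ are $C^k$, then so are $(f,g)$ and $g\circ f$, whenever defined. For maps between the spaces $\mathbb K^m$, the same holds with "tame" and "$C^k_b$" in place of "smooth" and "$C^k$".*

**Proof.** For constant $f$ we have $f^{[1]}=0$. For continuous linear $f$, the map $f^{[1]}(x,y,t)=f(y)$ is again continuous linear. So these maps are smooth. The assertions on pairs, compositions and continuous bilinear maps $\beta$ follow, in this order, by induction on $k$ from
$$\begin{aligned}
(f,g)^{[1]}&=(f^{[1]},g^{[1]}),\\
(g\circ f)^{[1]}(x,y,t)&=g^{[1]}\big(f(x),f^{[1]}(x,y,t),t\big),\\
\beta^{[1]}\big((x_1,x_2),(y_1,y_2),t\big)&=\beta(y_1,x_2)+\beta(x_1,y_2)+t\beta(y_1,y_2).
\end{aligned}$$
The last induction runs over all $\beta$ at once, including scalar multiplication. The same inductions apply to $C^k_b$, because boundedness on bounded sets holds for constant, linear and bilinear maps and is preserved by pairs and compositions. $\square$

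In particular, both classes are closed under sums and under multiplication by scalar functions of the same class.

**Lemma 1.3 (Locality)** *If $f\colon U\to F$ is $C^k$ on each member of an open cover $(U_i)$ of $U$, then $f$ is $C^k$.*

**Proof.** Inversion $\iota\colon\mathbb K^\times\to\mathbb K$ is smooth, by induction from $\iota^{[1]}(x,y,t)=-y\,\iota(x)\iota(x+ty)$.

The lemma is clear for $k=0$. Assume it for $k$, and let $f$ be $C^{k+1}$ on each $U_i$; then $f$ is $C^k$. The open sets $U_i^{[1]}$ and $\{(x,y,t)\in U^{[1]}:t\ne0\}$ cover $U^{[1]}$. On them we have the $C^k$-maps $(f|_{U_i})^{[1]}$ and $\iota(t)(f(x+ty)-f(x))$, respectively, which agree on overlaps by uniqueness in (1). They combine to a solution of (1), which is $C^k$ by induction. $\square$

# 2 A cut-off function

We now construct the one scalar function on which the proof depends. Its tameness needs an argument because $\mathbb K$ may fail to be locally compact.

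**Lemma 2.1** *There is a tame function $\varphi\colon\mathbb K\to\mathbb K$ such that $|\varphi|\le1$, $\varphi=1$ near $0$, and $\varphi(t)=0$ for $|t|>1$.*

**Proof.** *Real case.* If $g\colon\mathbb R^m\to\mathbb R$ is $C^\infty$ in the classical sense, then so is $g^{[1]}(x,y,t)=\int_0^1g'(x+sty)y\,ds$. Hence $g$ is smooth in our sense, and tame by compactness of closed balls. Any standard cut-off function therefore serves.

*Ultrametric case.* Let $\varphi$ be the indicator function of the open and closed subgroup $\mathbb O=\{t:|t|\le1\}$. Define $h(t):=1/t$ for $t\notin\mathbb O$ and $h(t):=0$ for $t\in\mathbb O$. Then $h$ is continuous and bounded, and $\varphi(t)=1-t\,h(t)$. For all $a,b\in\mathbb K$,
$$h(a)-h(b)=(a-b)\Big(h(a-b)\big(h(a)-h(b)\big)-\varphi(a-b)\,h(a)h(b)\Big).$$
Indeed, this is trivial if $a-b\notin\mathbb O$. If $a-b\in \mathbb O$, then either $a,b\in\mathbb O$ and both sides vanish, or $a,b\notin\mathbb O$ and the identity reads $\frac1a-\frac1b=-\frac{a-b}{ab}$. Taking $a=x+ty$ and $b=x$, we obtain
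$$h^{[1]}(x,y,t)=y\Big(h(ty)\big(h(x+ty)-h(x)\big)-\varphi(ty)\,h(x+ty)h(x)\Big).$$
If $h$ is $C^k_b$, then so are $\varphi$ and the right hand side, by Lemma 1.2, whence $h$ is $C^{k+1}_b$. Thus $h$ is tame, and so is $\varphi$. $\square$

# 3 Smooth curves in metrizable spaces

The next lemma will settle the case $k=0$ of the theorem. Fix $\rho\in\mathbb K$ with $0<|\rho|\le\frac13$.

**Lemma 3.1 (Curve Lemma)** *Let $E$ be a metrizable topological vector space and $A\subseteq E$ a subset with $0\in\overline A$. Then there is a smooth curve $\gamma\colon\mathbb K\to E$ with $\gamma(0)=0$ and $\gamma(\rho^n)\in A$ for all $n\in\mathbb N$.*

**Proof.** The functions
$$\varphi_n(t):=\varphi\big((t-\rho^n)/\rho^{n+1}\big)$$
are tame, with $\varphi_n(\rho^n)=1$. On $\operatorname{supp}\varphi_n$ we have $\frac23|\rho|^n\le|t|\le\frac43|\rho|^n$, so the supports are pairwise disjoint and do not contain $0$.

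For any $C^1$-function $g$ on $\mathbb K^m$, the function $g^{[1]}$ vanishes on the open set $(\mathbb K^m\setminus\operatorname{supp}g)^{[1]}$. Hence $(x,y,t)\in\operatorname{supp}g^{[1]}$ forces $x$ or $x+ty$ to lie in $\operatorname{supp}g$. By induction on $j$, it follows that
$$\text{each } z\in\mathbb K^{[j]}\text{ lies in }\operatorname{supp}\varphi_n^{[j]}\text{ for at most }2^j\text{ indices }n.\tag{2}$$

Choose a basis $(W_n)_{n\in\mathbb N}$ of zero-neighbourhoods in $E$ with $W_{n+1}+W_{n+1}\subseteq W_n$. Then $W_{N+1}+\dots+W_M\subseteq W_N$ for all $M>N$. Since $\varphi_n$ is tame, the set
$$S_n:=\{\varphi_n^{[j]}(z): j\le n,\ \|z\|\le n\}\subseteq\mathbb K$$
is bounded. Therefore $S_nv\subseteq W_n$ for all $v$ in some zero-neighbourhood, and we can pick $v_n\in A$ with $S_nv_n\subseteq W_n$. Define
$$\gamma_j\colon\mathbb K^{[j]}\to E,\qquad \gamma_j(z):=\sum_{n=1}^\infty\varphi_n^{[j]}(z)\,v_n\qquad(j\in\mathbb N_0).$$
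By (2), this is a finite sum for each $z$. If $N\ge j$ and $\|z\|\le N$, the terms with $n>N$ add up to an element of $W_N$. So the series converges uniformly on bounded sets, and $\gamma_j$ is continuous. Applying (1) term by term gives
$$\gamma_j(x+ty)-\gamma_j(x)=t\,\gamma_{j+1}(x,y,t).$$
Hence $\gamma:=\gamma_0$ is smooth, with $\gamma^{[j]}=\gamma_j$. Finally, $\gamma(0)=0$ and $\gamma(\rho^n)=v_n\in A$. $\square$

# 4 From $C^{k-1}$ to $C^k$: proof of the theorem

We show that (a) and (b) are equivalent to a third condition, which is better suited to induction:

(c) *$f\circ c$ is $C^k$ for each smooth map $c\colon V\to U$ on an open subset $V\subseteq\mathbb K^{k+1}$.*

**Proof of the Theorem.** (a)$\Rightarrow$(b) holds by the Chain Rule.

(b)$\Rightarrow$(c): Let $c\colon V\to U$ be smooth and $z\in V$. Choose $\lambda\in\mathbb K^\times$ such that $V$ contains the closed ball of radius $|\lambda|$ around $z$. The smooth map
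$$\chi(w):=z+\Big(\prod_{i=1}^{k+1}\varphi\big((w_i-z_i)/\lambda\big)\Big)(w-z)$$
sends $\mathbb K^{k+1}$ into this ball and is the identity near $z$. Thus $f\circ c$ agrees near $z$ with $f\circ(c\circ\chi)$, which is $C^k$ by (b). By Lemma 1.3, $f\circ c$ is $C^k$.

(c)$\Rightarrow$(a): We use induction on $k$, for all metrizable $E$ and all $f$ at once.

*The case $k=0$.* Suppose that $f$ is discontinuous at $x\in U$. Then $f(x)$ has a neighbourhood $Q$ such that $0$ lies in the closure of
$$A:=\{v\in E: x+v\in U,\ f(x+v)\notin Q\}.$$
Take $\gamma$ from Lemma 3.1 and let $c(t):=x+\gamma(t)$ on the open set $V:=\gamma^{-1}(U-x)$. We have $c(0)=x$ and $f(c(\rho^n))\notin Q$ for all $n$, while $\rho^n\to0$. So $f\circ c$ is discontinuous, contrary to (c).

*Induction step.* Let $k\ge1$, and let $f$ satisfy (c). Consider a smooth map $(\xi,\eta,\theta)\colon V\to U^{[1]}$ on an open set $V\subseteq\mathbb K^k$. The set
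$$\Omega:=\{(s,\tau)\in V\times\mathbb K:\xi(s)+\tau\eta(s)\in U\}$$
is open in $\mathbb K^{k+1}$ and contains $(s,0)$ and $(s,\theta(s))$ for each $s\in V$. By (c), the map $u(s,\tau):=f(\xi(s)+\tau\eta(s))$ is $C^k$ on $\Omega$. Hence $q(s,\tau):=u^{[1]}\big((s,0),(0,1),\tau\big)$ is $C^{k-1}$ on $\Omega$, and
$$f(\xi(s)+\tau\eta(s))-f(\xi(s))=\tau\,q(s,\tau)\quad\text{for all }(s,\tau)\in\Omega.\tag{3}$$
For constant maps $(\xi,\eta,\theta)=(x,y,0)$, equation (3) and the continuity of $q$ show that the limit exists in the following definition of $g\colon U^{[1]}\to F$:
$$g(x,y,t):=\frac{f(x+ty)-f(x)}{t}\quad(t\ne0),\qquad g(x,y,0):=\lim_{\tau\to0}\frac{f(x+\tau y)-f(x)}{\tau}.$$
For general $(\xi,\eta,\theta)$, equation (3) now gives
$$g\big(\xi(s),\eta(s),\theta(s)\big)=q(s,\theta(s))\quad\text{for all } s\in V;$$
take $\tau=\theta(s)$ if $\theta(s)\ne0$, and let $\tau\to0$ otherwise. The right hand side is $C^{k-1}$ in $s$. Thus $g$ satisfies (c) with $k-1$ in place of $k$. As $E^{[1]}$ is metrizable, $g$ is $C^{k-1}$ by induction.

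By construction, $g$ solves (1). In particular, $f(x)=f(x_0)+g(x_0,x-x_0,1)$ for fixed $x_0\in U$ and all $x\in U$, so $f$ is continuous. Hence $f$ is $C^k$, with $f^{[1]}=g$.

The assertion on smooth maps follows from the Chain Rule and from (b)$\Rightarrow$(a), applied for every $k$. $\square$
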